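# Memoryless State Feedback Stabilization of Linear Systems with a Single Constant Delay Is Undecidable

Claude

*Autonomous unpublished manuscript*

## Preface

This paper concerns a basic synthesis problem for time-delay systems: whether $\dot x(t)=A_1x(t)+A_2x(t-h)+Bu(t)$ can be stabilized by a controller $u(t)=Kx(t)$. Without the delay, a rank test or a single linear matrix inequality gives the answer. With the delay, Lyapunov-Krasovskiĭ functionals lead to sufficient conditions, and much effort has gone into reducing their conservatism.

We prove that this conservatism cannot be removed, because no algorithm decides whether a stabilizing $K$ exists. This holds with one input, one known constant delay, integer matrices of a fixed size, and no constraint on the gain. More precisely, every recursively enumerable set of natural numbers is the set of parameters at which some affine one-parameter family of such plants is stabilizable. Consequently, no effectively constructed system of matrix inequalities is necessary and sufficient for stabilizability. Neither the required order of a functional nor the required size of the gain has a computable bound.

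## List of Notation and Acronyms

**Symbols:**

- $\mathbb C_+:=\{s:\operatorname{Re}s\ge0\}$, and $\mathrm i$ is the imaginary unit. A function is called *stable* if it has no zero in $\mathbb C_+$.
- $\mathcal P_n$ is the space of real polynomials of degree at most $n$. For $a\in\mathcal P_n$, $a_l$ is the coefficient of $s^l$, and $\|a\|:=\max_l|a_l|$.
- $|v|$ is the maximum norm of a vector, and $\|K\|_1$ is the sum of the moduli of the entries of $K$.

**Acronyms:** LKF: Lyapunov-Krasovskiĭ functional. LMI, BMI: linear, bilinear matrix inequality. r.e.: recursively enumerable.

## 1 Introduction

### 1.1 Background

Memoryless state feedback is the standard controller structure in the LKF literature [4]. It is also the main structure in the monograph of Feng, Nguang and Seuret [1], which treats linear systems with pointwise and distributed delays under dissipativity constraints. Their Theorem 2.1 is a BMI whose order is the number of kernel functions in the LKF. Their Theorem 2.2 is a convex restriction of that BMI, and their Algorithm 1 improves a feasible point iteratively. Each step is designed to give up less than earlier methods did. It is therefore natural to ask whether better functionals, integral inequalities and convexifications can eventually give an exact condition.

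### 1.2 Review of Existing Results

**Stability analysis.** For a given system with one constant delay, exact tests are available. The Bessel-Legendre LMIs of [5] become necessary at a sufficiently high order [6], and finite criteria can be built from the delay Lyapunov matrix [7].

**Stabilization.** If the controller may use the past of the state, stabilizability is characterized by a rank condition on $\mathbb C_+$ [8, 9]. For memoryless controllers, the available general methods are sufficient matrix inequalities [1, 4], their operator versions [11], and local optimization of the rightmost roots [3, 10].

**Computational complexity.** For delay-free plants, even static *output* feedback stabilization is decidable, by quantifier elimination [12]. Its NP-hardness without gain constraints, long open [13], was proved recently [14–17]. For delay systems, robust stability with several uncertain delays is NP-hard [18]. For discrete-time loops with switching delays, stability is NP-hard and boundedness is undecidable [19]. Undecidability of stability is known for nonlinear classes, such as saturated systems [20] and polynomial vector fields [21]. We know of no undecidability result for the stabilization of a linear time-invariant delay system by a constant gain.

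### 1.3 Research Motivations and Outline of Contents

We show that the exactness reached in stability analysis is unattainable in memoryless synthesis. The proof is a reduction from Hilbert's tenth problem [22]. It uses three frequency ranges of one closed-loop system.

- At fixed frequencies, roots near the imaginary axis impose polynomial inequalities on the normalized gain.
- At high frequencies $\omega_j$ selected by the gain, the delay forces $\sin h\omega_j\approx0$. This makes certain functions of the gain close to integers.
- At still higher frequencies, the delay suppresses the gain directions that could disturb the first two mechanisms. This is what allows full state feedback with an unconstrained $K$.

Passing from real numbers to integers through the sine is Richardson's idea [23]. Stability boundaries of the form $\sin h\omega=0$ are familiar from the Hsu-Bhatt chart of the delayed oscillator [24]. Imposing many constraints on one unconstrained gain is also the task of the delay-free reductions [14–17]. Here the gain has no a priori bound, so the constraints must become arbitrarily accurate as it grows.

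Section 2 formulates the problem and Section 3 collects the tools. Section 4 proves the main theorem, and Section 5 applies it to synthesis conditions.

## 2 Problem Formulation

Consider

$$\dot x(t)=A_1x(t)+A_2x(t-h)+Bu(t),\qquad x(t)\in\mathbb R^n,\quad u(t)\in\mathbb R,\quad h>0. \tag{2.1}$$

Under $u(t)=Kx(t)$ with $K\in\mathbb R^{1\times n}$, the closed-loop system is exponentially stable if and only if

$$\chi(s)=\det\left(sI_n-A_1-BK-e^{-hs}A_2\right) \tag{2.2}$$

is stable [2, 3]. We call (2.1) *stabilizable* if such a $K$ exists.

**Problem 1.** Given integer matrices $A_1,A_2,B$ and $h=1$, decide whether (2.1) is stabilizable.

**Remark 2.1.** System (2.1) is the plant (2.2) of [1] without distributed delays, input delays or performance channels. A negative result for Problem 1 thus applies to that larger class.

**Remark 2.2.** The positive instances of Problem 1 form an r.e. set. The stabilizing gains form an open set, so it suffices to search over rational $K$. For each such $K$, the zeros of (2.2) in $\mathbb C_+$ satisfy $|s|\le\|A_1+BK\|_2+\|A_2\|_2$. If this half-disc contains no zero, evaluation on a fine enough grid, together with a Lipschitz bound, confirms it.

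## 3 Important Mathematical Tools

The Davis-Putnam-Robinson-Matiyasevich theorem [22] states that for every r.e. set $E\subseteq\mathbb N$ there is an integer polynomial $P_0$ such that, for $N\in\mathbb N$, we have $N\in E$ if and only if $P_0(N,\cdot)$ has an integer zero. We need a small variant.

**Lemma 3.1.** *For every r.e. set $E\subseteq\mathbb N$ there is a nonconstant integer polynomial $P(X_4,\dots,X_R)$, $R\ge5$, with the following properties for $N\in\mathbb N$. If $N\in E$, then $P(N,\cdot)$ has a zero with entries in $\mathbb Z$. If $P(N,\cdot)$ has a zero with entries in $\frac12\mathbb Z$, then $N\in E$.*

*Proof.* Take $P_0(N,X)^2+\sum_l(X_l'-X_l^2)^2$ and relabel the variables, with $N$ as $X_4$. If both $X_l$ and $X_l^2$ lie in $\frac12\mathbb Z$, then $X_l\in\mathbb Z$. ■

The next lemma turns Problem 1 into a question about polynomials.

**Lemma 3.2.** *Let $a^\circ(s)=(s-1)s^{n-1}$, and let $L:\mathcal P_n\to\mathcal P_{n-2}$ be a linear map satisfying*

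$$La^\circ=0,\qquad L(La)=0,\qquad L(s\,La)=0\quad\text{for all }a\in\mathcal P_n. \tag{3.1}$$

*Use the monomial basis of $\mathcal P_{n-1}$, and write $L$ also for the restriction to this space. Let $S$ be multiplication by $s$ modulo $a^\circ$, and let the row vector $\lambda$ extract the coefficient of $s^{n-1}$. Set*

$$A_1=S^\top,\qquad A_2=(SL-LS)^\top,\qquad B=\lambda^\top .$$

*If $K^\top$ is the coefficient vector of $g\in\mathcal P_{n-1}$, then (2.2) equals*

$$\chi=a+e^{-hs}La,\qquad a=a^\circ-g. \tag{3.2}$$

*Thus $a$ ranges over all monic polynomials of degree $n$, and $|a(1)|\le\|K\|_1$. Moreover, the controller $u(t)=g^\top x(t)-(Lg)^\top x(t-h)$ gives the characteristic function $a^\circ-g$.*

*Proof.* As matrices, $L^2=0$, $LSL=0$ and $\lambda L=0$. For $z\in\mathbb C$ it follows that $(I+zL)^{-1}=I-zL$ and

$$(I+zL)\big(S+z(SL-LS)+g\lambda\big)(I-zL)=S+(g+zLg)\lambda .$$

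For every polynomial $\tilde g$ of degree less than $n$, the companion matrix $S+\tilde g\lambda$ has characteristic polynomial $a^\circ-\tilde g$. Setting $z=e^{-hs}$ and using $La=-Lg$ gives (3.2). Also $a(1)=-g(1)$. The last assertion follows on replacing $g$ by $(I-zL)g$. ■

The following two lemmas describe what stability implies when the delay is large.

**Lemma 3.3.** *Consider a sequence of triples $(h,a,b)$ with $h\to\infty$, $a,b\in\mathcal P_n$ and $a\ne0$, such that $a+e^{-hs}b$ is stable. Then $\|b\|=O(\|a\|)$, and no limit point of $a/\|a\|$ has a zero in $\operatorname{Re}s>0$.*

*Proof.* See Appendix A. ■

**Lemma 3.4.** *If a nonzero real polynomial has no zero in $\operatorname{Re}s>0$, then two consecutive vanishing coefficients cannot lie between two nonzero ones.*

*Proof.* Up to a constant, the polynomial is a product of linear and quadratic factors with nonnegative coefficients. In each factor, consecutive exponents that occur differ by at most 2. No cancellation occurs in the product, and sums of sets inherit this property. ■

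A root near the imaginary axis can test a polynomial inequality, as follows.

**Lemma 3.5.** *Let $f$ be a real polynomial with $f(0)=f'(0)=0$, and let $\varphi(\nu)=\nu+\mathrm if(\nu)$. There is $C>0$ such that the following holds for all sufficiently small real $U,V$ with $T:=U-f(V)\neq0$. There is a closed disc*

$$\mathcal D\subset\{\nu:\ |\nu|\le C(|U|+|V|),\ \ T\operatorname{Im}\nu>0\}$$

*such that every holomorphic $\Phi$ satisfying $|\Phi(\nu)-\varphi(\nu)+V+\mathrm iU|<|T|/4$ on $\mathcal D$ has a zero in $\mathcal D$.*

*Proof.* Since $\varphi(0)=0$ and $\varphi'(0)=1$, the equation $\varphi(\nu)=V+\mathrm iU$ has a solution $\nu^*=\nu_1+\mathrm i\nu_2=O(|U|+|V|)$. We have $\varphi(\nu^*)=\nu_1+\mathrm if(\nu_1)+\mathrm i\nu_2(1+o(1))$. Hence $V=\nu_1+o(|\nu_2|)$ and $U=f(\nu_1)+(1+o(1))\nu_2$, so that $T=(1+o(1))\nu_2$.

Let $\mathcal D$ have centre $\nu^*$ and radius $|T|/2$. On its boundary, $|\varphi(\nu)-\varphi(\nu^*)|\ge|T|/4$. Rouché's theorem completes the proof. ■

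**Lemma 3.6.** *Let $\chi=a+e^{-hs}b$ be stable, where $a,b$ are real polynomials with $\deg b<\deg a$. Let $\psi$ be a real polynomial of degree $\deg a+1$. If $a$ and $\psi$ have positive leading coefficients, then $\chi+\eta\psi$ is stable for all small $\eta>0$.*

*Proof.* For some $c>0$, the function $\psi(s)/\chi(s)-cs$ is bounded on $\mathbb C_+$. Thus $\operatorname{Re}(1+\eta\psi/\chi)>0$ on $\mathbb C_+$ for small $\eta>0$. ■

## 4 Main Results on Memoryless Stabilization

**Theorem 4.1.** *Let $E\subseteq\mathbb N$ be r.e., and let $P$ be as in Lemma 3.1. There exist $n\in\mathbb N$, matrices $A_1,A_2,A_3\in\mathbb Z^{n\times n}$ and $B\in\mathbb Z^{n\times1}$ such that, for every $N\in\mathbb N$, the system*

$$\dot x(t)=A_1x(t)+(A_2+NA_3)\,x(t-1)+Bu(t) \tag{4.1}$$

*has the following properties.*

1. *It is stabilizable by $u(t)=Kx(t)$ if and only if $N\in E$.*
2. *If $K$ is stabilizing, then $P(N,\cdot)$ has a zero $Y$ with entries in $\frac12\mathbb Z$ and $|Y|\le\|K\|_1$.*
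3. *It is always stabilizable by a controller $u(t)=K_0x(t)+K_1x(t-1)$.*

*In particular, Problem 1 is undecidable, and it is complete among r.e. problems already for one fixed $n$.*

The proof occupies the rest of this section. Let $d=\deg P$, and fix

$$k=8d+8,\qquad\mu=4R+3,\qquad\kappa=2\mu+3k,\qquad D=\kappa+1 .$$

### 4.1 A system of polynomial inequalities

Let $y=(\varepsilon,y_3,\dots,y_R)$ and $y_1=y_2=0$. Define

$$Q(s)=\prod_{j=1}^Rj^{-4}\big((j+y_j)^2+\varepsilon^4s^2\big)^2=1+\sum_{l=0}^\mu Q_l(y)s^l,\qquad H(y)=y_3^{\,d}\,P\Big(\frac{y_4}{y_3},\dots,\frac{y_R}{y_3}\Big).$$

The $Q_l$ and $H$ are rational polynomials vanishing at $y=0$, and $Q_l=0$ for the three indices $l>4R$. For $\varepsilon>0$ put

$$\Omega=\varepsilon^{-2},\qquad\omega_j=(j+y_j)\Omega,\qquad r=\Omega^{2-k/2}=\varepsilon^{k-4},\qquad\mathcal H_j=\{s\in\mathbb C_+:|s-\mathrm i\omega_j|\le r\}.$$

The zeros of $Q$ are the double zeros $\pm\mathrm i\omega_j$. As $y\to0$, we have, uniformly on the half-disc $\mathcal H_j$,

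$$Q(s)=-(\Gamma_j+o(1))\,\Omega^{-2}(s-\mathrm i\omega_j)^2 \tag{4.2}$$

with constants $\Gamma_j>0$. On the arc of $\mathcal H_j$, the modulus of $Q$ is therefore of exact order $\Omega^{2-k}$. This gives the following fact.

> **(W)** If $F$ is continuous and $F-Q=O(\Omega^{1-k})$ on $\mathcal H_j$, then $F\neq0$ on the arc. Along the arc, traversed upwards, a continuous branch of $\arg F$ runs from $o(1)$ to $2\pi+o(1)$.

By polarization, each $Q_l$ and $H$ is a rational linear form in $y$ plus a rational combination of powers $\lambda_\alpha(y)^{e_\alpha}$. Here the $\lambda_\alpha$ are finitely many rational linear forms, and $e_\alpha\ge2$. Introduce a variable $z_\alpha$ for each power. Replacing the powers by these variables turns $Q_l$ and $H$ into linear forms $\widehat Q_l$ and $\widehat H$.

Collect all variables, together with new ones $y_0$, $q_l$ and $\sigma$, in

$$v=(y,\ y_0,\ q_0,\dots,q_\mu,\ z,\ \sigma)\in\mathbb R^{n_v}.$$

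Let $T_1(v),\dots,T_J(v)$ be the following expressions, taken with both signs and all indices:

$$\begin{gathered}\varepsilon\pm v_\alpha\quad(v_\alpha\text{ any coordinate other than }\varepsilon),\\ \varepsilon^\kappa-\sigma,\qquad\sigma\pm\big(z_\alpha-\lambda_\alpha(y)^{e_\alpha}\big),\qquad\sigma\pm\big(q_l-\widehat Q_l(v)\big),\qquad\sigma\pm\widehat H(v),\\ y_0-5\varepsilon^2,\qquad7\varepsilon^2-y_0.\end{gathered} \tag{4.3}$$

Each has the form $T_j(v)=U_j(v)-f_j(V_j(v))$. Here $U_j,V_j$ are rational linear forms, and $f_j$ is a rational polynomial with $f_j(0)=f_j'(0)=0$.

**Lemma 4.2.** *(i) There is $C>0$ such that, if $\delta\ge0$ and $T_j(v)\ge-\delta$ for all $j$, then*

$$|v|\le\varepsilon+2\delta,\qquad|q_l-Q_l(y)|+|H(y)|\le C(\varepsilon^\kappa+\delta),\qquad5\varepsilon^2-\delta\le y_0\le7\varepsilon^2+\delta .$$

*(ii) Let $\varepsilon\downarrow0$, $y_j=O(\varepsilon^2)$ and $H(y)=0$. Set $y_0=2\pi\varepsilon^2$, $q_l=Q_l(y)$, $z_\alpha=\lambda_\alpha(y)^{e_\alpha}$ and $\sigma=\varepsilon^\kappa/2$. Then, for small $\varepsilon$, we have $|v|=\varepsilon$ and $T_j(v)\ge\varepsilon^\kappa/2$ for all $j$.*

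*Proof.* For (i), the first line of (4.3) gives $|v_\alpha|\le\varepsilon+\delta$, and hence also $\varepsilon\ge-\delta$. The second line bounds each of $|z_\alpha-\lambda_\alpha(y)^{e_\alpha}|$, $|q_l-\widehat Q_l(v)|$ and $|\widehat H(v)|$ by $\varepsilon^\kappa+2\delta$. The third line gives the bounds on $y_0$.

For (ii), all coordinates other than $\varepsilon$ are $O(\varepsilon^2)$, every expression in the second line equals $\varepsilon^\kappa/2$, and $5<2\pi<7$. ■

### 4.2 Construction of the plant

We attach the inequality $T_j>0$ to the frequency $j$. Near $\mathrm ij$ we write $s=\mathrm i(j+\nu)$, so that $\operatorname{Re}s=-\operatorname{Im}\nu$. Put $\varphi_j(\nu)=\nu+\mathrm if_j(\nu)$ and

$$\Pi(s)=\prod_{j=1}^J(s^2+j^2),\qquad m_0=2JD+n_v+D,\qquad m=m_0+\mu,\qquad p(s)=(s+1)^{m_0-2J}\,\Pi(s).$$

The function $\varphi_j(\nu)/p(s)$ is holomorphic and nonzero near $\nu=0$. We now choose three kinds of polynomials, all with rational coefficients.

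**The polynomials $p_\alpha$.** There is a polynomial $p_v=\sum_\alpha v_\alpha p_\alpha$, linear in $v$, such that $p_v(1)=0$ and

$$\deg\Big(p_v-p\sum_{l=0}^\mu q_ls^l\Big)\le2JD, \tag{4.4}$$

$$\varphi_j(\nu)\,\frac{p_v(s)}{p(s)}=-V_j(v)-\mathrm iU_j(v)+O(|v|\,|\nu|^D)\qquad\text{near }s=\mathrm ij,\quad j=1,\dots,J. \tag{4.5}$$

Indeed, (4.5) prescribes $D$ Taylor coefficients at $\mathrm ij$, and we prescribe their conjugates at $-\mathrm ij$. With the condition at $s=1$, this is a Hermite interpolation problem with $2JD+1$ conditions for the difference in (4.4). For each unit vector $v$, the data lie in $\mathbb Q(\mathrm i)$ and are conjugate symmetric, so the solution is rational.

**The polynomials $w_\alpha$.** Let $w_\alpha=(s-1)\Pi(s)^Ds^{\alpha-1}$ for $\alpha=1,\dots,n_v$. Their degrees are distinct and at most $m_0-D$.

**The polynomial $w$.** Take the polynomial part of $p/s^k$, subtract its remainder modulo $(s-1)\Pi^D$, and multiply by a rational $\beta>0$. The result $w$ has degree $m_0-k$ and is divisible by $(s-1)\Pi^D$. The function $w/p$ is bounded on $\mathbb C_+$. For $\beta$ small enough,

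$$\frac{w(s)}{p(s)}=\beta s^{-k}+O(|s|^{-D})\quad(s\to\infty),\qquad\Big|\frac wp\Big|\le\frac16\quad\text{on }\mathbb C_+ . \tag{4.6}$$

The polynomials $p,\ p_\alpha,\ w_\alpha,\ w,\ sw$ belong to $\mathcal P_m$ and are linearly independent. To see this, consider a vanishing combination. The coefficient of $p$ is zero, because only $p$ is nonzero at $s=1$. Multiplying by $\varphi_j/p$ and letting $\nu\to0$ gives $U_j(v)=0$ for all $j$, so $v=0$ by the first line of (4.3). The remaining polynomials have distinct degrees.

Complete this family to a basis of $\mathcal P_m$ by rational polynomials $\psi_1,\dots,\psi_{n_\xi}$ that vanish at $s=1$. Set

$$M=n_\xi+n_v+2,\qquad n=m+M+2 .$$

Every $a\in\mathcal P_n$ has a unique representation

$$a=cp+p_v+\sum_\alpha\tau_\alpha w_\alpha+(c_1+c_2s)w+\sum_\alpha\xi_\alpha\psi_\alpha+(s-1)s^m\theta(s),\qquad\theta\in\mathcal P_{M+1}, \tag{4.7}$$

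and $c=a(1)/p(1)$. Given $h$ and $N$, let $\gamma\in\mathcal P_{M-1}$ have as its coefficients the $M$ entries of

$$\big(h\xi,\ \ hv-\tau,\ \ hy_3-y_0,\ \ Ny_3-y_4\big). \tag{4.8}$$

Define

$$La=cw+(s-1)s^m\gamma(s). \tag{4.9}$$

Then $\deg La\le n-2$. The kernel of $L$ contains $w$, $sw$ and $(s-1)s^m\mathcal P_{M+1}$, so (3.1) holds. Moreover, $L=L_0+hL_1+NL_2$ for fixed rational matrices $L_0,L_1,L_2$. Lemma 3.2 now supplies a plant with delay $h$.

For $\chi=a+e^{-hs}La$ with $c=1$, we shall work with

$$F:=\frac\chi p=1+\frac{p_v}p+\sum_\alpha\tau_\alpha\frac{w_\alpha}p+(c_1+c_2s+e^{-hs})\frac wp+\frac Zp, \tag{4.10}$$

where

$$Z=\sum_\alpha\xi_\alpha\psi_\alpha+(s-1)s^m\big(\theta+e^{-hs}\gamma\big).$$

### 4.3 From a stabilizing gain to a solution of the equation

**Proposition 4.3.** *There is $h_0$ such that the following holds for all $h\ge h_0$ and $N\in\mathbb N$. If $a$ is monic of degree $n$ and $a+e^{-hs}La$ is stable, then $P(N,\cdot)$ has a zero $Y$ with entries in $\frac12\mathbb Z$ and $|Y|\le|a(1)|$.*

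*Proof.* Suppose that there is a sequence of counterexamples $(h,N,a)$ with $h\to\infty$. No bound on $N$ is assumed. We pass to subsequences freely, and all $O(\cdot)$ and $o(\cdot)$ terms refer to this sequence. Write $b=La$. Stability is unaffected by scaling $a$.

**Step 1: normalization.** Scale $a$ so that $\|a\|=1$. Its coordinates in (4.7) are then bounded. Lemma 3.3 shows that $b$, and hence $\gamma$, is bounded. By (4.8),

$$\xi=O(1/h),\qquad v=O(1/h). \tag{4.11}$$

We may assume that $a$ converges. The limit has $v=0$ and $\xi=0$, and it has no zero in $\operatorname{Re}s>0$. In particular it is nonzero at $s=1$, so the limit of $c$ is nonzero.

In the limit, the terms of (4.7) other than the last form a polynomial of degree exactly $m_0$. The last term is divisible by $s^m$, and $m-m_0\ge3$. Lemma 3.4 therefore forces $\theta\to0$.

Now rescale so that $c=1$. Then (4.11) still holds, $\tau,c_1,c_2$ are bounded, $a_{m_0}\to1$, and $a_l\to0$ for $l>m_0$.

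**Step 2: the term $Z$ is small.** Since $a_n\neq0$, there is a unique $\rho>0$ with

$$\max_{l\ge m}|a_l|\rho^l=\max_{l<m}|a_l|\rho^l=:W .$$

Step 1 implies $\rho\to\infty$. Apply Lemma 3.3 to the triples $(h\rho,\,a(\rho s),\,b(\rho s))$. A limit of $a(\rho s)/W$ has a nonzero coefficient of index at least $m$ and another of index less than $m$. By Lemma 3.4, its coefficients of index $m-1$ and $m-2$ cannot both vanish.

With $G=|a_{m-1}|+|a_{m-2}|$, we obtain $W=O(G\rho^{m-1})$. Hence $G>0$, and Lemma 3.3 gives

$$|a_l|+|b_l|=O(G\rho^{m-1-l})\quad\text{for all }l,\qquad\rho^{1-\mu}=O(G). \tag{4.12}$$

The second estimate is the case $l=m_0$ of the first.

Put $\Delta=G\rho^{-2}$. By (4.7) and (4.9), $\theta_l=\sum_{j>m+l}a_j$ and $\gamma_l=\sum_{j>m+l}b_j$. Thus $\theta_l$ and $\gamma_l$ are $O(\Delta\rho^{-l})$. In particular, all entries of (4.8) are $O(\Delta)$, and so is $\xi$. It follows that

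$$Z(s)=O\big(\Delta(1+|s|)^{m+1}\big)\qquad\text{for }s\in\mathbb C_+,\ |s|\le\rho. \tag{4.13}$$

Let $q^*=|q_{\mu-2}|+|q_{\mu-1}|+|q_\mu|$. By (4.4) and (4.7), $G=O(q^*+|\xi|)$. Since $|\xi|=o(G)$, we conclude that

$$0<G=O(q^*),\qquad\Delta=o(q^*). \tag{4.14}$$

**Step 3: the inequalities hold approximately.** Consider $s=\mathrm i(j+\nu)$ with $\nu$ small and $\operatorname{Im}\nu\le0$. There $|e^{-hs}|\le1$. The polynomials $w$ and $w_\alpha$ vanish to order $D$ at $\mathrm ij$. Thus (4.5), (4.10) and (4.13) yield

$$\varphi_j(\nu)F(s)=\varphi_j(\nu)-V_j(v)-\mathrm iU_j(v)+O(|\nu|^D+\Delta). \tag{4.15}$$

The left-hand side equals $\chi\cdot\varphi_j/p$, so it has no zero in this region. If $T_j(v)<0$, the disc of Lemma 3.5 lies in the region, and the error in (4.15) is $O(|v|^D+\Delta)$ on that disc. The lemma therefore forces

$$T_j(v)\ge-\delta\quad\text{for all }j,\qquad\delta=C'(|v|^D+\Delta),$$

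with a constant $C'$.

By (4.11) and (4.14), $v\ne0$ and $\delta=o(|v|)$. Lemma 4.2(i) shows that $\varepsilon>0$ and $|v|=(1+o(1))\varepsilon$. Since $Q_l=0$ for $l>4R$, it also gives

$$q^*=O(\varepsilon^\kappa+\delta)=O(\varepsilon^\kappa)+o(q^*).$$

Hence $q^*$, $G$, $\Delta$ and $\delta$ are all $O(\varepsilon^\kappa)$. In summary,

$$\begin{gathered}h=O(1/\varepsilon),\qquad y_j=O(\varepsilon),\qquad q_l=Q_l(y)+O(\varepsilon^\kappa),\qquad H(y)=O(\varepsilon^\kappa),\\ Ny_3-y_4=O(\varepsilon^\kappa),\qquad5-o(1)\le hy_3\Omega\le7+o(1).\end{gathered} \tag{4.16}$$

**Step 4: the frequencies $\omega_j$ are close to multiples of $\pi/h$.** Since $G=O(\varepsilon^\kappa)$ and $\kappa>2(\mu-1)$, the second estimate in (4.12) gives $\rho/\Omega\to\infty$. On $\mathcal H_j$, (4.13) then gives

$$Z/p=O(G\rho^{-2}\Omega^{\mu+1})=O(\varepsilon^\kappa\Omega^\mu)=O(\varepsilon^{3k}).$$

Replacing each $q_l$ by $Q_l(y)$ causes an error of the same order. The remaining errors in (4.10) are $O(\Omega^{1-D})$, by (4.4), (4.6) and the degrees of the $w_\alpha$. Therefore

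$$F(s)=Q(s)+\beta s^{-k}(c_1+c_2s+e^{-hs})+O(\varepsilon^{3k})\qquad\text{on }\mathcal H_j. \tag{4.17}$$

Fact (W) applies. Since $F$ has neither zeros nor poles in $\mathcal H_j$, its argument also increases by $2\pi+o(1)$ along the diameter. Hence $F(\mathrm i\omega)$ is real for some $\omega$ with $|\omega-\omega_j|\le r$.

The polynomial $Q$ is even and $k$ is a multiple of 4. Taking imaginary parts in (4.17) thus gives $c_2\omega-\sin h\omega=O(\varepsilon^k)$. As $hr=O(\varepsilon^{k-5})$, we obtain

$$c_2\omega_j-\sin h\omega_j=O(\varepsilon^{k-5}),\qquad j=1,\dots,R. \tag{4.18}$$

Now $\omega_1=\Omega$ and $\omega_2=2\Omega$. Eliminating $c_2$ between these two cases yields

$$|\sin h\Omega|^3\le2|\sin h\Omega|(1-\cos h\Omega)=|2\sin h\Omega-\sin2h\Omega|=O(\varepsilon^{k-5}).$$

Because $(k-5)/3\ge2d+1$, both $\sin h\Omega$ and $c_2\Omega$ are $O(\varepsilon^{2d+1})$. By (4.18), so is every $\sin h\omega_j$. Since $hy_j\Omega=h\omega_j-jh\Omega$, there are $Y_j\in\frac12\mathbb Z$ with

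$$hy_j\Omega=2\pi Y_j+O(\varepsilon^{2d+1}),\qquad j=3,\dots,R. \tag{4.19}$$

**Step 5: rounding.** The only multiple of $\pi$ in $[5,7]$ is $2\pi$, so (4.16) forces $Y_3=1$ eventually. Together with $h=O(1/\varepsilon)$, this gives $1/y_3=O(\varepsilon^{-3})$.

Let $X_j=y_j/y_3$. Then $X_j=O(\varepsilon^{-2})$, and (4.19) gives $Y_j=X_j+O(\varepsilon^{2d-1})$. The gradient of $P$ is $O(\varepsilon^{-2(d-1)})$ at points of this size. Hence

$$P(Y_4,\dots,Y_R)=P(X_4,\dots,X_R)+O(\varepsilon)=y_3^{-d}H(y)+O(\varepsilon)=O(\varepsilon^{\kappa-3d})+O(\varepsilon)\to0 .$$

The left-hand side lies in $2^{-d}\mathbb Z$, so it is eventually zero. Likewise, $X_4=N+O(\varepsilon^{\kappa-3})$ gives $Y_4=N$ eventually.

Finally, the original monic polynomial is $a/a_n$. Its value at $s=1$ is $p(1)/a_n$, and $a_n=O(\varepsilon^\kappa)$ by (4.12). Since $Y_j=O(\varepsilon^{-2})$, the modulus of this value eventually exceeds every $|Y_j|$. The late terms of the sequence are thus not counterexamples, which is a contradiction. ■

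### 4.4 From a solution of the equation to a stabilizing gain

**Proposition 4.4.** *Let $h>0$ and $N\in E$. Then $a+e^{-hs}La$ is stable for some monic $a$ of degree $n$.*

*Proof.* Choose integers $Y_4=N,Y_5,\dots,Y_R$ at which $P$ vanishes, and set $Y_3=1$. Let $\varepsilon\downarrow0$ through values for which $h\Omega\in2\pi\mathbb Z$. The constants in the estimates below may depend on $h$ and $Y$. Put

$$y_j=2\pi Y_j\varepsilon^2/h,\qquad j=3,\dots,R .$$

Then $H(y)=0$, and $h\omega_j\in2\pi\mathbb Z$ for all $j=1,\dots,R$. Define $v$ as in Lemma 4.2(ii), and let

$$a^{(0)}=p+p_v+h\sum_\alpha v_\alpha w_\alpha-2w .$$

All entries of (4.8) vanish, so $La^{(0)}=w$. We show that $\chi^{(0)}=a^{(0)}+e^{-hs}w$ is stable for small $\varepsilon$. Write $F=\chi^{(0)}/p$. By symmetry it suffices to consider $\operatorname{Im}s\ge0$.

**Step 1: near the points $\mathrm ij$.** As $h$ is fixed and $Z=0$, (4.15) holds with $\Delta=0$ in a full neighbourhood of $\nu=0$. Fix a small $\nu_0>0$. By Rouché's theorem, for small $\varepsilon$ the function $\varphi_jF$, and hence $\chi^{(0)}$, has exactly one zero in $|\nu|\le\nu_0$.

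We have $T_j(v)\ge\varepsilon^\kappa/2$, whereas the error in (4.15) is $O(\varepsilon^{\kappa+1})$ on the disc of Lemma 3.5. That lemma places the zero in $\operatorname{Im}\nu>0$, that is, in $\operatorname{Re}s<0$.

**Step 2: away from the points $\mathrm ij$ and $\mathrm i\omega_j$.** On $\mathbb C_+$, outside the discs of radius $\nu_0$ about the points $\pm\mathrm ij$, we have

$$F=Q+(e^{-hs}-2)\frac wp+O\big(\varepsilon(1+|s|)^{-D}\big). \tag{4.20}$$

There are three ranges.

- For $|s|\le\Omega^{1/2}$, we have $Q=1+o(1)$. By (4.6), $|F-1|\le\frac12+o(1)$.
- For $\Omega^{1/2}\le|s|\le\Omega/2$, $|Q|$ is bounded away from zero and $F-Q=o(1)$.
- For $|s|\ge\Omega/2$, we have $F-Q=O(\Omega^{-k})$. Outside the half-discs $\mathcal H_j$, all the numbers $|s\pm\mathrm i\omega_j|/\Omega$ are at least $1/4$, except possibly one, which is at least $r/\Omega$. So $|Q|$ is at least a constant times $\Omega^{2-k}$.

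In each range $F\ne0$ for small $\varepsilon$.

**Step 3: the half-discs $\mathcal H_j$.** Fact (W) applies by (4.20). On the diameter, write $s=\mathrm i\omega$ with $\omega=\omega_j+\nu$ and $|\nu|\le r$. Since $h\omega_j\in2\pi\mathbb Z$,

$$F(\mathrm i\omega)=Q(\mathrm i\omega)+\beta\omega^{-k}\big(e^{-\mathrm ih\nu}-2\big)+O(\Omega^{-D}).$$

Recall that $D>2k$ and $hr\to0$.

- For $\Omega^{-k}\le|\nu|\le r$, the imaginary part $-\beta\omega^{-k}\sin h\nu+O(\Omega^{-D})$ has the sign of $-\nu$.
- For $|\nu|\le\Omega^{-k}$, (4.2) gives $Q=O(\Omega^{-2k-2})$, so $\operatorname{Re}F<0$.

As $\nu$ increases from $-r$ to $r$, the value of $F$ thus lies first in the open upper half-plane, then in the open left half-plane, and then in the open lower half-plane. By (W), its argument at both ends is $o(1)$ modulo $2\pi$. The argument therefore increases by $2\pi+o(1)$ along the diameter, just as it does along the arc. By the argument principle, $F$ has no zero in $\mathcal H_j$.

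**Step 4: raising the degree.** Fix a small $\varepsilon$, so that $\chi^{(0)}$ is stable. The polynomial $a^{(0)}$ has degree $m_0+4R=m-3$ and a positive leading coefficient.

For the coordinates $v_\alpha=q_{\mu-2},q_{\mu-1},q_\mu$, the polynomials $p_\alpha+hw_\alpha$ are monic of degrees $m-2,m-1,m$. The polynomials $(s-1)s^l$ with $m\le l<n$ are monic of degrees $m+1,\dots,n$. All of them lie in $\ker L$.

Add small positive multiples of these polynomials in order of increasing degree, using Lemma 3.6 each time. The result is a polynomial $a$ of degree $n$ with $La=w$ for which $a+e^{-hs}La$ is stable. Divide by its leading coefficient. ■

### 4.5 Proof of Theorem 4.1

Fix an integer $h\ge\max(h_0,1)$ that is a multiple of all denominators in $L_0,L_1,L_2$. Consider the plant of Lemma 3.2 for $L=L_0+hL_1+NL_2$. Propositions 4.3 and 4.4 and Lemma 3.1 give properties 1 and 2. The last assertion of Lemma 3.2, with $a^\circ-g=(s+1)^n$, gives property 3.

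Replacing $x(t)$ by $x(ht)$ makes the delay equal to 1 and multiplies the plant matrices by $h$, without changing the gains. The resulting matrices are integer and have the form (4.1). Finally, take $E$ to be the halting set and use Remark 2.2. ■

**Remark 4.1.** The number $h_0$ is obtained by a compactness argument. This does not affect the reduction, since $h$ is a single integer that does not depend on $N$.

**Remark 4.2.** By property 3, the obstruction is not a lack of controllability. One delayed measurement of the state allows arbitrary pole placement for every plant in the family. The undecidability comes from requiring the controller to be memoryless.

## 5 Applications to Synthesis Conditions

In this section, (4.1) is the family associated with the halting set $E$. Tarski's theorem [25] states that first-order sentences about real numbers, built from polynomial equations and inequalities with rational coefficients, are decidable. Feasibility of LMIs, of BMIs, of rank constraints and of sum-of-squares programs of given degree can be expressed by such sentences.

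**Corollary 5.1.** *No algorithm converts the data of Problem 1 into a sentence of this kind that is true exactly when the plant is stabilizable. If the sentence is a sufficient condition for stabilizability, then it is false for infinitely many stabilizable plants (4.1).*

*Proof.* If a sufficient condition failed for only finitely many $N\in E$, Tarski's procedure and a finite table would decide $E$. ■

**Corollary 5.2.** *Let $\phi:\mathbb N\to\mathbb N$ be computable. Each of the following holds for infinitely many $N$ for which (4.1) is stabilizable.*

1. *The BMI of [1, Theorem 2.1], with polynomial kernels and without performance channels, is infeasible at every order up to $\phi(N)$.*
2. *Every stabilizing gain satisfies $\|K\|_1>\phi(N)$.*

*Proof.* With the kernels $1,\tau,\tau^2,\dots$ on $[-1,0]$, the BMI has rational data at each order, and its feasibility implies stabilizability. Item 1 therefore follows from Corollary 5.1.

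Suppose that item 2 held for only finitely many $N\in E$. By property 2 of Theorem 4.1 and Lemma 3.1, for every other $N$ we could decide whether $N\in E$ by testing the finitely many half-integer vectors $Y$ with $|Y|\le\phi(N)$. This is impossible. ■

**Corollary 5.3.** *Every algorithm that halts only on non-stabilizable plants fails to halt on infinitely many non-stabilizable plants (4.1).*

*Proof.* Otherwise the complement of $E$ would be r.e., and $E$ would be decidable. ■

Thus no hierarchy of dual certificates can detect all infeasible synthesis problems.

**Remark 5.1.** The dissipative stabilization problem of [1, Chapter 2] is undecidable as well. To see this, take zero disturbance and output matrices with an $\mathcal L^2$ gain supply rate, so that only the stability requirement remains. Static output feedback stabilization of delay systems [11] is undecidable because it includes the case where the whole state is measured. Its delay-free counterpart is decidable [12].

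## 6 Summaries and Future Works

### 6.1 Conclusions

- Memoryless state feedback stabilization is undecidable for single-input linear systems with one constant delay, already in a fixed dimension and without constraints on the gain.
- The parameter sets on which integer affine families (4.1) are stabilizable are exactly the r.e. sets.
- No effectively constructed finite system of LMIs or BMIs characterizes stabilizability. A sufficient condition must miss infinitely many stabilizable plants, and a hierarchy of such conditions has no computable stopping order.

### 6.2 Future works

- The dimension in our construction is large, and we have not tried to reduce it. The smallest dimension at which Problem 1 is undecidable remains to be determined.
- The gains constructed here are very large and their stability margins very small. Theorem 4.1 does not rule out algorithms for a prescribed gain bound and tolerance. It also leaves open whether the best achievable decay rate can be approximated.
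- It would be of interest to know whether undecidability persists for dynamic controllers of a prescribed order, or for a prescribed number of delayed measurements.

## Appendix A: Proof of Lemma 3.3

Suppose that $\|b\|/\|a\|\to\infty$ along a subsequence. Let $\eta=1/(4n+4)$. Since $ab$ has at most $2n$ zeros, there is $\omega\in[0,1]$ at distance at least $\eta$ from the imaginary part of each of them.

Every zero $\zeta$ of $b$ satisfies

$$|\mathrm i\omega-\zeta|\ge\max(\eta,|\zeta|-1)\ge\eta(1+|\zeta|)/3 .$$

The norm $\|b\|$ is at most the modulus of the leading coefficient times $\prod_\zeta(1+|\zeta|)$. Hence $|b(\mathrm i\omega)|\ge(\eta/3)^n\|b\|$. Also $|a(\mathrm i\omega)|\le(n+1)\|a\|$, so $a(\mathrm i\omega)/b(\mathrm i\omega)\to0$.

On the strip $|\operatorname{Im}s-\omega|\le\eta/2$, choose a holomorphic branch

$$\Lambda(s)=hs+\log\frac{a(s)}{b(s)},\qquad\text{which satisfies}\quad|\Lambda'(s)-h|\le4n/\eta .$$

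Eventually $\operatorname{Re}\Lambda(\mathrm i\omega)<-1$, whereas $\operatorname{Re}\Lambda(x+\mathrm i\omega)\to+\infty$ as $x\to+\infty$. Hence there is $s_0=x_0+\mathrm i\omega$ with $x_0>0$ and $\operatorname{Re}\Lambda(s_0)=-1$.

Choose $\zeta_0$ with $\operatorname{Re}\zeta_0=1$ and $|\operatorname{Im}\zeta_0|\le\pi$ such that $\Lambda(s_0)+\zeta_0$ is an odd multiple of $\mathrm i\pi$. On the disc $|\zeta-\zeta_0|\le1/2$,

$$\Lambda(s_0+\zeta/h)=\Lambda(s_0)+\zeta+O(1/h).$$

For large $h$, Rouché's theorem gives a point $\zeta$ of this disc at which $\Lambda(s_0+\zeta/h)=\Lambda(s_0)+\zeta_0$. At $s=s_0+\zeta/h$ we then have $e^{hs}a/b=-1$ and $\operatorname{Re}s>0$, contradicting stability. Thus $\|b\|=O(\|a\|)$.

It follows that $e^{-hs}b/\|a\|\to0$ locally uniformly in $\operatorname{Re}s>0$. Any limit point of $a/\|a\|$ is therefore a nonzero polynomial that is a locally uniform limit of zero-free holomorphic functions on this half-plane. By Hurwitz's theorem it has no zero there. ■
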